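\documentclass[10pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{mathpazo}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fn}{\mathfrak n}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title{A Short Proof that Homogeneous Stein Manifolds Have Infinite-dimensional Automorphism Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\parindent0ex
\parskip1.2ex

\begin{abstract}\noindent
We give a short proof of the theorem of Huckleberry and Isaev that a Stein homogeneous space of a complex Lie group has an infinite-dimensional automorphism group if its dimension is at least two. The proof finds a non-constant holomorphic function invariant under a 1-parameter subgroup, and it uses only textbook facts on Lie groups and Stein manifolds.
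\end{abstract}

\section{Introduction}

Let $X$ be a connected complex manifold, and write $V^c_{\OO}(X)$ for the Lie algebra generated by its complete holomorphic vector fields. One calls the automorphism group of $X$ infinite-dimensional if $\dim V^c_{\OO}(X)=\infty$. This note contains a new proof of the following result of Huckleberry and Isaev \cite{HI}.

\begin{theorem}\label{main}
Suppose that a connected complex Lie group $G$ acts holomorphically and transitively on a Stein manifold $X=G/H$ with $\dim X\ge 2$. Then $\dim V^c_{\OO}(X)=\infty$.
\end{theorem}

We prove a more precise statement: \emph{some complex 1-parameter subgroup of $G$ acts non-trivially on $X$ and preserves a non-constant holomorphic function.} Such a subgroup cannot in general be read off from the Lie algebra of $G$. On $(\CC^*)^2$, for example, the field $az\,\partial/\partial z+bw\,\partial/\partial w$ annihilates a non-constant holomorphic function only if $a$ and $b$ are linearly dependent over $\mathbb Q$.

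For affine homogeneous spaces of linear algebraic groups other than $\CC$ and $(\CC^*)^n$, Kaliman and Kutzschebauch \cite{KK} have established the much stronger density property (see also \cite{TV} and the survey \cite{Ku}). For arbitrary $G$ and $H$, the only earlier proof of Theorem \ref{main} known to us is that of \cite{HI}. When $G$ is not solvable, it uses categorical quotients of Stein spaces \cite{S} and the classification of low-dimensional $SL_2(\CC)$-orbits. When $G$ is solvable, it fibers $X$ over a smaller Stein homogeneous space and argues by induction with Grauert's Oka principle. The fibration is found by a case analysis involving algebraic hulls, the theory of complex nilmanifolds \cite{GH}, and the theorem of Huckleberry and Oeljeklaus \cite{HO} on the fundamental groups of holomorphically separable solvmanifolds.

We keep from \cite{HI} the division into these two cases and the passage from invariant functions to complete vector fields, but need none of the results just listed. No quotient of $X$ is constructed and there is no induction. In the non-solvable case the invariant function comes from an integral over $SU_2$. In the solvable case, Lie's theorem reduces the problem to a situation in which it comes from an integral over a compact torus.

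The individual devices have precedents. The fields in Proposition \ref{shear} are the shears of Anders\'en--Lempert theory (see \cite{Ku}), and Lemma \ref{nilpotent} is the slice construction familiar from locally nilpotent derivations. Step 1 in the proof of Proposition \ref{lattice} adapts the classical argument that subgroups of solvable algebraic groups are observable (cf.\ \cite{BHM}). Making plurisubharmonic functions invariant under a real subgroup is a technique of Loeb \cite{L}; for a recent use on solvmanifolds see \cite{FG}. Finding a closed orbit by minimizing such a function is the idea of Kempf and Ness \cite{KN}, in the form given to it by Azad and Loeb \cite{AL}.

Section \ref{methods} contains two elementary observations on invariant functions. Non-solvable groups are treated in Section \ref{nonsolvable} and solvable ones in Section \ref{solvable}.

\section{General Methods}\label{methods}

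Throughout, $X=G/H$ is as in Theorem \ref{main}. An element $\xi$ of the Lie algebra $\fg$ of $G$ induces a holomorphic vector field $\hat\xi$ on $X$, acting on functions by
$$
(\hat\xi f)(x):=\frac{d}{dt}f\bigl(\exp(t\xi)x\bigr)\Big|_{t=0}.
$$
We divide $G$ by the kernel of the action and pass to the universal cover. This does not change the set of fields $\hat\xi$. Thus, from now on, $G$ is simply-connected and $\hat\xi\not\equiv0$ for $\xi\neq0$.

Call $\xi\in\fg$ \emph{good} if $\xi\ne0$ and $\hat\xi f=0$ for some non-constant $f\in\OO(X)$.

\begin{proposition}\label{shear}
If $\fg$ contains a good element, then $\dim V^c_{\OO}(X)=\infty$.
\end{proposition}

\begin{proof}
Take $\xi$ and $f$ as in the definition. Since $f$ is constant on the orbits of $\exp(\CC\xi)$, the field $f^k\hat\xi$ has the global flow $(t,x)\mapsto\exp\bigl(tf(x)^k\xi\bigr)x$ for each $k\ge0$. These fields are linearly independent, because $f$ takes infinitely many values on the non-empty open set where $\hat\xi$ does not vanish.
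\end{proof}

It therefore suffices to find a good element. The following criterion serves in both cases.

\begin{lemma}\label{nilpotent}
Let $0\ne\xi\in\fg$, and let $F$ be a non-constant holomorphic map from $X$ to a finite-dimensional vector space $E$. If $\hat\xi F=BF$ for some nilpotent $B\in\End E$, then $\xi$ is good.
\end{lemma}

\begin{proof}
We have $\hat\xi^kF=B^kF=0$ for large $k$. Let $f_0$ be a non-constant component of $F$, and let $f$ be the last non-constant term of the sequence $f_0,\hat\xi f_0,\hat\xi^2f_0,\dots$. Then $\hat\xi f$ is a constant. If it is zero, we are done. Otherwise we rescale $f$ so that $f(\exp(t\xi)x)=f(x)+t$. Then $Y:=f^{-1}(0)$ is a non-empty smooth hypersurface, and
$$
r(x):=\exp\bigl(-f(x)\xi\bigr)x
$$
is a holomorphic retraction of $X$ onto $Y$ which is constant on the orbits of $\exp(\CC\xi)$. Since $\dim Y\ge1$ and $\OO(X)$ separates points, some $q\in\OO(X)$ is non-constant on $Y$. The function $q\circ r$ is non-constant and is annihilated by $\hat\xi$.
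\end{proof}

For reference, we list the main classical facts used below. See \cite{V} for (F1)--(F3), \cite{BtD} for (F4), and \cite{H} for (F5).

(F1) A non-solvable complex Lie algebra contains a copy of $\mathfrak{sl}_2(\CC)$. A nilpotent matrix in $\mathfrak{sl}_2(\CC)$ acts nilpotently in every finite-dimensional representation.

(F2) (Lie) A finite-dimensional complex representation of a connected solvable Lie group has a full flag of invariant subspaces.

(F3) The commutator subgroup of a simply-connected solvable Lie group is a simply-connected nilpotent Lie group, whose Lie algebra is the derived algebra. The exponential map of a simply-connected nilpotent Lie group is bijective.

(F4) (Peter--Weyl) A continuous function $\phi$ on a compact group $K$ is determined by the integrals $\int_K\phi(k)\pi(k)\,dk$, where $\pi$ runs over the finite-dimensional unitary representations of $K$.

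(F5) A Stein manifold has a smooth strictly plurisubharmonic exhaustion function. Every holomorphic function on a closed complex submanifold of it extends holomorphically to the whole manifold.

\section{Proof of Theorem \ref{main} for non-solvable groups}\label{nonsolvable}

Suppose that $G$ is not solvable. By (F1) there is an inclusion $\mathfrak{sl}_2(\CC)\subset\fg$. It integrates to a holomorphic action of the simply-connected group $SL_2(\CC)$ on $X$. Theorem \ref{main} then follows from Proposition \ref{shear} and the next lemma.

\begin{lemma}
Every non-zero nilpotent matrix $\xi\in\mathfrak{sl}_2(\CC)$ is good.
\end{lemma}

\begin{proof}
Choose $f\in\OO(X)$ and points $x_1,x_2$ with $f(x_1)\ne f(x_2)$. The two functions $k\mapsto f(k^{-1}x_j)$ on $SU_2$ are different. By (F4) there is a finite-dimensional representation $\pi$ of $SU_2$ for which the holomorphic matrix-valued map
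$$
F(x):=\int_{SU_2}f(k^{-1}x)\,\pi(k)\,dk
$$
satisfies $F(x_1)\neq F(x_2)$. Invariance of the Haar measure gives $F(kx)=\pi(k)F(x)$ for $k\in SU_2$. Hence $\hat\eta F=d\pi(\eta)F$ for all $\eta\in\mathfrak{su}_2$, and by complex linearity for all $\eta\in\mathfrak{sl}_2(\CC)$. As $d\pi(\xi)$ is nilpotent, Lemma \ref{nilpotent} applies.
\end{proof}

\section{Proof of Theorem \ref{main} for solvable groups}\label{solvable}

Suppose now that $G$ is solvable. The argument has an algebraic half and an analytic half.

\begin{proposition}\label{lattice}
If $\fg$ has no good element, then $H$ is discrete, and there is an additive subgroup $L\subset\fg$ such that

{\rm (i)} $\exp L\subset H$, and $\Ad(h)L=L$ for all $h\in H$;

{\rm (ii)} the complex span $\fa$ of $L$ is an Abelian ideal with $0\ne\fa\ne\fg$.
\end{proposition}

\begin{proposition}\label{average}
If $H$ is discrete and an additive subgroup $L\subset\fg$ satisfies {\rm (i)} and {\rm (ii)}, then every non-zero element of $\fa$ is good.
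\end{proposition}

Together, these propositions show that the absence of good elements is contradictory. Theorem \ref{main} thus follows from Proposition \ref{shear}, and it remains to prove the two statements.

\begin{proof}[Proof of Proposition \ref{lattice}]
Let $E$ be either $\fg$ with the adjoint action, or $\End\fg$ with the action $g\cdot P:=\Ad(g)\circ P$.

{\bf Step 1.} \emph{Every $H$-invariant complex subspace $W\subset E$ is $G$-invariant.}

We may assume that $d:=\dim W>0$. Let $w$ span the line $\bigwedge^dW\subset\bigwedge^dE$. By (F2) there is a full $G$-invariant flag $(E_j)$ in $\bigwedge^dE$. Choose $j$ with $w\in E_j\setminus E_{j-1}$, and let $\chi:G\to\CC^*$ be the character by which $G$ acts on $E_j/E_{j-1}$. For $h\in H$ the vector $hw$ is a multiple of $w$, and reduction modulo $E_{j-1}$ shows that $hw=\chi(h)w$. Hence
$$
F(gH):=\chi(g)^{-1}gw
$$
is a well-defined holomorphic map $X\to\bigwedge^dE$.

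Again by (F2), some $\xi\in\fg$ spans a 1-dimensional ideal. Then $(\ad\xi)^2=0$, so $\xi$ acts nilpotently on $E$, and it acts on $\bigwedge^dE$ by a nilpotent operator $B$. It follows that $\chi(\exp t\xi)=1$ and $\hat\xi F=BF$. Since $\xi$ is not good, $F$ is constant by Lemma \ref{nilpotent}. Thus $gw\in\CC w$, that is, $gW=W$, for all $g\in G$.

{\bf Step 2.} \emph{The group $H$ is discrete and non-trivial.}

By Step 1 the Lie algebra of $H$ is an ideal. It therefore acts trivially on $G/H$ and must be zero. Suppose that $H=\{e\}$, so that $X=G$. A non-zero linear form $\lambda$ on $\fg$ that vanishes on $[\fg,\fg]$ integrates to a non-constant holomorphic homomorphism $f:G\to\CC$, and $\hat\eta f=\lambda(\eta)$ for all $\eta\in\fg$. Since $\dim\fg\ge2$, the kernel of $\lambda$ contains a good element, contrary to the hypothesis.

{\bf Step 3.} \emph{Construction of $L$.}

If $H$ is not Abelian, let $\Lambda$ be the last non-trivial term of its derived series, and let $N$ be the commutator subgroup of $G$.

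If $H$ is Abelian, let $\Lambda$ be any non-trivial cyclic subgroup of $H$, and let $N:=G$. Here $G$ is nilpotent. Indeed, the span of $\Ad(H)$ in $\End\fg$ is $H$-invariant and contains the identity, so by Step 1 it contains $\Ad(G)$. Thus $\Ad(G)$ is Abelian, which means that $[\fg,\fg]$ is central.

In either case $\Lambda$ is a non-trivial Abelian normal subgroup of $H$, and it lies in the simply-connected nilpotent normal subgroup $N$ of $G$. By (F3) the map $\exp:\fn\to N$ is bijective. Put $L:=\log\Lambda\subset\fn$. This set satisfies (i). For $v,v'\in L$ the elements $\exp v$ and $\exp v'$ commute, so $e^{\ad v}v'=v'$. As $\ad v$ is nilpotent on $\fn$, this gives $[v,v']=0$. Hence $L$ is an additive group and its span $\fa\ne0$ is Abelian. By (i) and Step 1, $\fa$ is an ideal. Finally $\fa\neq\fg$, because $\fa\subset[\fg,\fg]$ in the first case and $\dim\fa=1$ in the second.
\end{proof}

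\begin{proof}[Proof of Proposition \ref{average}]
Let $\fa_0$ be the real span of $L$, so that $\fa=\fa_0+i\fa_0$. Since $H$ is discrete and $\exp L\subset H$, the group $L$ is discrete. Thus $T:=\fa_0/L$ is a compact torus. The subgroup $A:=\exp\fa$ is normal in $G$, so its orbits in $X$ are the sets $gAH/H$, and $G$ permutes them transitively.

{\bf Step 1.} \emph{Averaging over $T$.}

By (i), the formula $p(g,v):=g\exp(v)H$ defines a smooth map $p:G\times T\to X$, and
\begin{equation}\label{twist}
p(gh,v)=p\bigl(g,\Ad(h)v\bigr),\qquad h\in H.
\end{equation}
Each $\Ad(h)$ induces an automorphism of $T$ and so preserves its Haar probability measure $dv$. Hence, for a smooth function $f$ on $X$, the average
$$
(Mf)(gH):=\int_Tf\bigl(g\exp(v)H\bigr)\,dv
$$
is a well-defined smooth function on $X$, although $T$ need not act on $X$. The maps $p(\cdot,v):G\to X$ are locally biholomorphic. Therefore $Mf$ is holomorphic, or strictly plurisubharmonic, whenever $f$ is. Moreover,
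\begin{equation}\label{inv}
(Mf)\bigl(g\exp(v)H\bigr)=(Mf)(gH),\qquad g\in G,\ v\in\fa_0.
\end{equation}
If $f$ is holomorphic, the identity principle extends \eqref{inv} to all $v\in\fa$. In that case $Mf$ is constant on every $A$-orbit.

{\bf Step 2.} \emph{The $A$-orbits are closed.}

Let $\varphi$ be a smooth strictly plurisubharmonic exhaustion of $X$. Then $u:=M\varphi$ is an exhaustion too. To see this, fix $c$ and choose a compact set $C\subset G$ whose image in $X$ contains $\{\varphi\le c\}$. If $u(gH)\le c$, then $\varphi(g\exp(v)H)\le c$ for some $v\in\fa_0$. Thus $g\in CH\exp(-v)$, and by \eqref{twist} the point $gH$ lies in the compact set $p(C\times T)$.

Consequently $u$ attains its minimum at some point $g_0H$. The function
$$
\psi(z):=u\bigl(g_0\exp(z)H\bigr),\qquad z\in\fa,
$$
is strictly plurisubharmonic, being the pull-back of $u$ by a holomorphic immersion. By \eqref{inv} it is invariant under translations by $\fa_0$. So $y\mapsto\psi(iy)$ is a strictly convex function on $\fa_0$. It has a minimum at $0$, and hence its sublevel sets $D_c:=\{y\in\fa_0:\psi(iy)\le c\}$ are compact. For the orbit $O:=g_0AH/H$ it follows that
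$$
O\cap\{u\le c\}=p\bigl(g_0\exp(iD_c)\times T\bigr)
$$
is compact for every $c$. Thus $O$ is closed. So are all the other $A$-orbits, since they are translates of $O$.

{\bf Step 3.} \emph{Separating two orbits.}

Being closed orbits of a holomorphic action, the $A$-orbits are closed complex submanifolds of $X$. As $\dim\fa<\dim\fg=\dim X$, there are two different ones, $O_0$ and $O_1$. By (F5) some $f\in\OO(X)$ equals $0$ on $O_0$ and $1$ on $O_1$. The average defining $(Mf)(x)$ is taken within the $A$-orbit of $x$, so $Mf$ also equals $0$ on $O_0$ and $1$ on $O_1$. Hence $Mf$ is a non-constant holomorphic function, and by Step 1 it is annihilated by $\hat\xi$ for every $\xi\in\fa$.
\end{proof}

\end{document}
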